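\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\bal}{bal}

\begin{document}
\title{Hamilton cycles in dense $\Delta$-critical graphs:\\ a vertex of degree 2 is the only obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple graph of maximum degree $\Delta$ is \emph{$\Delta$-critical} if its edges cannot be properly colored with $\Delta$ colors, while those of every proper subgraph can. Such a graph of order $n$ is known to be Hamiltonian when $\Delta\ge 2n/3+12$. Chen, Folz and Shan recently showed that, for large $n$, it is overfull and has a 2-factor already when $\Delta$ is about $n/4$. We determine the Hamiltonian ones in essentially the whole range of the overfull conjecture. For large $n$ and $\Delta\ge n/3+40$, a $\Delta$-critical graph is Hamiltonian unless it has a vertex of degree 2 whose closed neighborhood separates the graph. The degree bound is best possible up to the additive constant. It follows that every large $\Delta$-critical graph with $n\le 2\Delta+4$ is Hamiltonian, and this fails for $n=2\Delta+5$.
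\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $G$ have order $n$ and maximum degree $\Delta$. By Vizing's theorem its chromatic index $\chi'(G)$ equals $\Delta$ or $\Delta+1$, and $G$ is called \emph{Class 1} or \emph{Class 2} accordingly. A Class 2 graph is \emph{$\Delta$-critical} if each of its proper subgraphs has an edge $\Delta$-coloring. We call $G$ \emph{overfull} if $|E(G)|>\Delta\lfloor n/2\rfloor$. A \emph{vertex-splitting} replaces a vertex by two adjacent vertices and divides its neighbors between them, each receiving at least one. Subdividing an edge is a special case, and it creates a vertex of degree 2.

The overfull conjecture of Chetwynd and Hilton~\cite{CH} predicts that a $\Delta$-critical graph with $\Delta>n/3$ is overfull. Hilton and Zhao~\cite{HZ} conjectured that, in the same range, a vertex-splitting of a connected regular Class 1 graph is $\Delta$-critical. Cao, Chen and Shan~\cite{CCS} proved the second conjecture for $\Delta\ge 3(n-1)/4$, and they proved the first under the same bound for graphs with a vertex of degree 2. Chen, Folz and Shan~\cite{CFS} have now established both conjectures for all large $n$, even for $\Delta$ about $n/4$.

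One purpose of these conjectures is to reveal the structure of dense critical graphs. Vizing conjectured that every critical graph has a 2-factor. This was proved for $\Delta\ge n/2$ by Chen and Shan~\cite{CS}, and for large $n$ and $\Delta$ about $n/4$ in~\cite{CFS}. Hamilton cycles have been harder to find. They were obtained for $\Delta\ge 6n/7$ by Luo and Zhao~\cite{LZ}, for $\Delta\ge 3n/4$ by Chen, Chen and Zhao~\cite{CCZ}, and for $\Delta\ge 2n/3+12$ by Cao, Chen, Jiang, Liu and Lu~\cite{CCJLL}. The threshold suggested by this line of work is $n/2$.

Call a vertex $x$ a \emph{separating 2-vertex} of $G$ if $d_G(x)=2$ and $G-N_G[x]$ is disconnected. A graph with such a vertex is not Hamiltonian, since a Hamilton cycle would contain a Hamilton path of $G-N_G[x]$. We show that there is no other obstruction until $\Delta$ drops to about $n/3$.

\begin{THM}\label{thm:main}
There is an integer $n_0$ with the following property. A $\Delta$-critical graph of order $n\ge n_0$ with $\Delta\ge n/3+40$ is Hamiltonian if and only if it has no separating 2-vertex.
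\end{THM}

This gives the exact threshold for large graphs.

\begin{THM}\label{thm:half}
Every $\Delta$-critical graph of sufficiently large order $n\le 2\Delta+4$ is Hamiltonian.
\end{THM}

Theorem~\ref{thm:half} is sharp, and Theorem~\ref{thm:main} is sharp up to the constant $40$.

\begin{PROP}\label{prop:sharp}
For every sufficiently large $\Delta$ there is a non-Hamiltonian $\Delta$-critical graph of order $2\Delta+5$, and there is one of order at most $3\Delta+9$ with minimum degree at least $3$.
\end{PROP}

Theorem~\ref{thm:main} follows from~\cite{CFS} and the next result, which does not involve colorings. It is a counterpart of Jackson's theorem~\cite{J} that a 2-connected $\Delta$-regular graph on at most $3\Delta$ vertices is Hamiltonian. Here no bound on the minimum degree is assumed.

\begin{THM}\label{thm:overfull}
Let $G$ be a 2-connected overfull graph of sufficiently large order $n$ with maximum degree $\Delta\ge n/3+40$. If $G$ has no separating 2-vertex, then $G$ is Hamiltonian.
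\end{THM}

We divide the graph into robust components and join them by a small balanced system of paths. This strategy is due to K\"uhn, Lo, Osthus and Staden~\cite{KLOS}, who used it for regular graphs, and we take the partition itself from~\cite{CFS}. What we add is the treatment of the deficiency, which may be almost $\Delta$ and may sit at a single vertex. Our results concern large $n$ only. We do not settle the overfull and vertex-splitting conjectures for small orders, or Vizing's conjectures on critical graphs in general.

Section 2 contains notation and the results we quote. Section 3 proves the theorems and the proposition from three lemmas, and Section 4 proves those lemmas.

\section{Definitions and Preliminary Results}

For vertex sets $X$ and $Y$, we write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of ordered pairs $(x,y)\in X\times Y$ that are adjacent. The \emph{deficiency} of $G$ is $\df(G)=\sum_{v}(\Delta-d_G(v))$. Thus $G$ is overfull exactly when $n$ is odd and $\df(G)\le\Delta-2$.

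We use two standard facts. Critical graphs are 2-connected. By Vizing's theorem, a graph with $m$ edges and maximum degree at most $t$ has a matching of size at least $m/(t+1)$.

\subsection{Dense critical graphs}

\begin{LEM}[{\cite[Theorem 1.1 and its corollaries]{CFS}}]\label{lem:CFS}
Let $G$ have sufficiently large order $n$ and maximum degree $\Delta\ge 2\lfloor (n-1)/8\rfloor$.
\begin{enumerate}[(a)]
\item $G$ is Class 1 if and only if $e(X)\le\Delta(|X|-1)/2$ for every set $X$ of odd size.
\item If $G$ is $\Delta$-critical, then $G$ is overfull.
\item If $G$ arises from a connected $\Delta$-regular Class 1 graph by a vertex-splitting, then $G$ is $\Delta$-critical.
\end{enumerate}
\end{LEM}

We need the following part of the partition lemma of the same paper.

\begin{LEM}[{\cite[Lemma 2.1]{CFS}}]\label{lem:partition}
Prescribe a number $\varepsilon(\beta,L)\in(0,1)$ for each $0<\beta\le1$ and each odd $L\ge3$. Then there are $\zeta>0$ and a finite list of pairs $(\beta,L)$ with the following property. Let $G$ have sufficiently large order $n\le5\Delta+8$, where $\Delta=\Delta(G)$, and let $\df(G)\le\zeta n^2$. Then for some pair $(\beta,L)$ on the list and some $h\le\varepsilon(\beta,L)n$, the set $V(G)$ can be partitioned into a set of size at most $h$, $q$ sets $C$, and $\ell$ pairs of sets $(A,B)$ such that
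\begin{enumerate}[(a)]
\item each graph $G[C]$ and each bipartite graph $G[A,B]$ has minimum degree at least $\Delta-h$;
\item for each $C$ and all $u,v\in C$, possibly equal, $G[C]$ has at least $\beta n^{L-1}$ walks of length $L$ from $u$ to $v$.
\end{enumerate}
\end{LEM}

\subsection{Hamilton cycles in digraphs}

The \emph{minimum semidegree} of a digraph is the least of all its indegrees and outdegrees. A digraph on $m$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau m<|S|<(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ in-neighbors in $S$.

\begin{LEM}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{lem:KOT}
There is $0<\tau_0<1/4$ such that, for each $0<\nu\le\tau_0$ and all large $m$, every robust $(\nu,\tau_0)$-outexpander on $m$ vertices with minimum semidegree at least $m/4$ has a directed Hamilton cycle.
\end{LEM}

\begin{LEM}[Ghouila-Houri~\cite{GH}]\label{lem:GH}
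Every digraph on $m\ge2$ vertices with minimum semidegree at least $m/2$ has a directed Hamilton cycle.
\end{LEM}

\section{Proof of the Theorems and of Proposition~\ref{prop:sharp}}

Until the end of the proof of Theorem~\ref{thm:overfull}, and again in Section 4, $G$ is a graph as in that theorem with no separating 2-vertex. In particular $n$ is odd and $n\le3\Delta-120$.

Let $x$ be a vertex of minimum degree $d$, and let $H=G-x$. For $X\subseteq V(H)$ put $D(X)=\sum_{v\in X}(\Delta-d_H(v))$. Since $\df(G)\le\Delta-2$, we have
\begin{equation}\label{eq:D}
D(V(H))=\df(G)-(\Delta-d)+d\le 2d-2<2\Delta .
\end{equation}
Also $2(\Delta-d_G(v))\le\df(G)$ for $v\ne x$, so $\delta(H)\ge\Delta/2$.

\subsection*{Cores and parts}

Let $\tau=\tau_0/5$. Apply Lemma~\ref{lem:partition} to $G$ with $\varepsilon(\beta,L)=\beta\tau^2/(10^7L)$. For the resulting pair $(\beta,L)$ put
\[
\nu=\frac{\beta\tau^2}{10L},\qquad k=\frac{\nu n}{10^5}.
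\]
The list of pairs is finite and $n$ is large, so $k$ is large and $h+1\le k\le\Delta/10^6$. Each of the $q+2\ell$ sets in Lemma~\ref{lem:partition}(a) has more than $n/4$ vertices. Hence $q+2\ell\le3$.

Remove $x$ from the set that contains it. We obtain a partition of $V(H)$ into an exceptional set $U$ with $|U|\le k$, sets $C_1,\dots,C_q$, and, if $\ell=1$, two sets $A_0$ and $B_0$. The sets other than $U$ are the \emph{cores}. A vertex of $C_i$, $A_0$ or $B_0$ has at least $\Delta-k$ neighbors in $C_i$, $B_0$ or $A_0$, respectively, and so it has at most $k$ other neighbors. Every core has at least $0.99\Delta$ vertices.

A \emph{placement} distributes the vertices of $U$ to form sets $V_i\supseteq C_i$, $A\supseteq A_0$ and $B\supseteq B_0$, subject to one rule: a vertex may be put in $V_i$, $A$ or $B$ only if it has at least $\Delta/100$ neighbors in $C_i$, $B_0$ or $A_0$, respectively. Placements exist, because $\delta(H)\ge\Delta/2$ and there are at most three cores. The \emph{parts} are $V_1,\dots,V_q$ and, if $\ell=1$, the set $A\cup B$.

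If $\ell=0$, fix any placement. If $\ell=1$, fix one that minimizes the absolute value of
\[
\sigma=|A|-|B|,
\]
and name the sides so that $\sigma\ge0$. From $(\Delta-k)|A_0|\le\Delta|B_0|$ and the symmetric inequality we get $\big||A_0|-|B_0|\big|\le3k$. Therefore
\begin{equation}\label{eq:size}
\sigma\le4k\qquad\text{and}\qquad |A_0|,|B_0|\le1.51\Delta .
\end{equation}

When $\ell=1$, let $F_A$ be the graph formed by the edges of $H$ with one end in $A$ and the other end outside $B$. Define $F_B$ symmetrically. We claim that
\begin{equation}\label{eq:match}
\text{if $\sigma\ge2$, then $F_A$ has a matching of size at least $20|E(F_A)|/\Delta$.}
\end{equation}
Indeed, a vertex of $U\setminus B$ with $\Delta/100$ neighbors in $A_0$ could be moved to $B$. If $q=1$, a vertex of $U\cap A$ with $\Delta/100$ neighbors in $C_1$ could be moved to $V_1$. Either move would lower $\sigma$ by $1$ or $2$, contrary to the choice of placement. So $F_A$ has maximum degree at most $\Delta/50+k\le\Delta/40$, which gives~\eqref{eq:match}.

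\subsection*{Three lemmas}

A \emph{pair} is a set of two vertices of $H$. We treat it as an edge whether or not it belongs to $H$. A \emph{link} is a pair of neighbors of $x$. A \emph{system} is a nonempty set of pairs forming vertex-disjoint paths. When $\ell=1$, put
\[
\bal(P)=\sum_{v\in A}d_P(v)-\sum_{v\in B}d_P(v).
\]
A system $P$ is \emph{balanced} if $\ell=0$ or $\bal(P)=2\sigma$. It \emph{extends over} a set $W$ if some cycle with vertex set $W$ consists of $P$ and edges of $H$.

Suppose that a system consists of one link and edges of $H$, and that it extends over $V(H)$. Replacing the link by the path through $x$ gives a Hamilton cycle of $G$. So it is enough to find such a system.

\begin{LEM}\label{lem:one}
Let $W$ be a part, and let $P$ be a system of at most $10k$ pairs inside $W$. If $W=A\cup B$, assume that $P$ is balanced. Then $P$ extends over $W$.
\end{LEM}

A \emph{frame} for a system $P$, with respect to a partition of $V(H)$, is a cycle $Z\supseteq P$ of pairs such that each pair of $Z\setminus P$ lies inside one class, and each class contains a pair of $Z\setminus P$. The cycle need not be spanning.

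\begin{LEM}\label{lem:several}
Suppose that there are at least two parts. If a balanced system of at most $10k$ pairs has a frame with respect to the parts, then it extends over $V(H)$.
\end{LEM}

For a partition $V(H)=W\cup W'$, a pair or path is \emph{crossing} if it has one end in each class. We note that
\begin{equation}\label{eq:frame}
\text{a system with a positive even number of crossing paths has a frame for $\{W,W'\}$.}
\end{equation}
To see this, traverse the crossing paths in cyclic order and in alternating directions, and join consecutive ones by pairs inside a class. Then insert each remaining path at a junction in the class containing its ends.

\begin{LEM}\label{lem:link}
Let $V(H)=W\cup W'$ be a partition with $|W|,|W'|\ge3$. There is a system $P_0$, consisting of one link and at most two edges of $H$, that has exactly two crossing pairs, and these lie on different paths.
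\end{LEM}

In particular, $P_0$ has exactly two crossing paths and covers at most six vertices.

\begin{proof}[\bf Proof of Theorem~\ref{thm:overfull}]
There are five possibilities for $(q,\ell)$.

\medskip
\noindent{\bf Case 1: $(q,\ell)=(1,0)$ or $(2,0)$.}
If $q=1$, any link extends over $V(H)$ by Lemma~\ref{lem:one}. If $q=2$, take the system $P_0$ of Lemma~\ref{lem:link} for $\{V_1,V_2\}$, and apply~\eqref{eq:frame} and Lemma~\ref{lem:several}.

\medskip
\noindent{\bf Case 2: $(q,\ell)=(3,0)$.}
Put $j_i=\Delta+1-|V_i|$, so that $j_1+j_2+j_3=3\Delta+4-n\ge124$. At least $j_i|V_i|-D(V_i)$ edges of $H$ leave $V_i$. Summing over the indices with $j_i>0$ and using~\eqref{eq:D}, we find at least $(0.99\cdot124\Delta-2\Delta)/2\ge60\Delta$ edges between different parts. So two parts, say $V_1$ and $V_2$, are joined by at least $20\Delta$ edges, and hence by a matching of size $10$.

Let $P_0$ be given by Lemma~\ref{lem:link} for $W=V_1\cup V_2$ and $W'=V_3$, and let $Z$ be the frame constructed in~\eqref{eq:frame}. One or two pairs of $Z\setminus P_0$ lie in $W$, and at least four edges of the matching avoid $V(P_0)$. Replace each such pair $ww'$ by a path through unused matching edges, as follows.
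\begin{itemize}
\item If $w$ and $w'$ lie in different parts, use $w\,y\,y'\,w'$, where $yy'$ is a matching edge and $y$ is in the part of $w$.
\item If they lie in the same part, use $w\,y\,y'\,z'\,z\,w'$, where $yy'$ and $zz'$ are matching edges and $y,z$ are in that part.
\end{itemize}
Add the matching edges used to $P_0$. The new cycle is a frame for the enlarged system with respect to $\{V_1,V_2,V_3\}$, so Lemma~\ref{lem:several} applies.

\medskip
\noindent{\bf Case 3: $(q,\ell)=(0,1)$.}
Here $V(H)=A\cup B$, and $\sigma$ is even because $n$ is odd. By Lemma~\ref{lem:one} it suffices to find a balanced system of at most $10k$ pairs consisting of one link and edges of $H$. A pair contributes $2$, $0$ or $-2$ to $\bal$ according as it has two, one or no ends in $A$.

Let $x$ have $d_A$ neighbors in $A$ and $d_B=d-d_A$ neighbors in $B$. Comparing the degree sums of $A$ and $B$ gives $\sigma\Delta=2e(A)-2e(B)+D(A)-D(B)$. Since $D(B)\ge d_B$, inequality~\eqref{eq:D} gives $D(A)-D(B)\le2d-2-2d_B=2d_A-2$. Hence
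\begin{equation}\label{eq:inside}
e(A)\ge\sigma\Delta/2-d_A+1 .
\end{equation}

Suppose $\sigma=0$. If $x$ has neighbors on both sides, a link between $A$ and $B$ is balanced. Otherwise we may assume by symmetry that $d_A=0$. Then $A$ contains an edge by~\eqref{eq:inside}, and this edge together with any link is balanced.

Suppose $\sigma=2$ and $d_A\ge3$. By~\eqref{eq:inside} and $d_A\le\Delta$, the set $A$ contains an edge. It also contains a link different from that edge, and the two form a balanced system.

Otherwise $\sigma\ge4$, or $\sigma=2$ and $d_A\le2$. Then~\eqref{eq:inside} gives $e(A)\ge\sigma\Delta/4$, so by~\eqref{eq:match} there is a matching of size $5\sigma\ge\sigma+3$ in $A$. Take any link, and add $\sigma-1$, $\sigma$ or $\sigma+1$ matching edges disjoint from it so that the result is balanced. By~\eqref{eq:size} it has at most $10k$ pairs.

\medskip
\noindent{\bf Case 4: $(q,\ell)=(1,1)$.}
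Put $w_A=2e(A)+e(A,V_1)$ and $w_B=2e(B)+e(B,V_1)$. Then $|E(F_A)|\ge w_A/2$ and $|E(F_B)|\ge w_B/2$. Comparing degree sums and using~\eqref{eq:D}, we get
\begin{equation}\label{eq:diff}
|w_A-w_B-\sigma\Delta|=|D(A)-D(B)|\le2\Delta .
\end{equation}
We also have
\begin{align*}
w_A&\ge(\Delta-|B|)\,|A|-D(A),\\
w_B&\ge(\Delta-|A|)\,|B|-D(B),\\
e(V_1,A\cup B)&\ge(\Delta+1-|V_1|)\,|V_1|-D(V_1).
\end{align*}
The three factors in parentheses add up to $3\Delta+2-n\ge122$. Sum the inequalities whose factor is positive, and note that $e(V_1,A\cup B)\le w_A+w_B$. This gives $2(w_A+w_B)\ge0.99\cdot122\Delta-2\Delta$, so
\begin{equation}\label{eq:sum}
w_A+w_B\ge59\Delta .
\end{equation}

Let $P_0$ be given by Lemma~\ref{lem:link} for $W=V_1$ and $W'=A\cup B$. A crossing pair contributes $\pm1$ to $\bal$, and any other pair contributes $0$ or $\pm2$. So $\bal(P_0)$ is even and $|\bal(P_0)|\le4$. Put $g=2\sigma-\bal(P_0)$. Let $F=F_A$ if $g\ge0$, and $F=F_B$ otherwise.

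We claim that $F$ has a matching of size $|g|+6$. If $\sigma\le1$, then $|g|\le6$, and~\eqref{eq:diff} and~\eqref{eq:sum} give $w_A,w_B\ge28\Delta$. So $F$ has a matching of size at least $14\Delta/(\Delta+1)>12$. If $\sigma\ge2$, then $0\le g\le2\sigma+4$, and the same inequalities give $w_A\ge(\sigma+57)\Delta/2$. By~\eqref{eq:match}, $F_A$ has a matching of size at least $5(\sigma+57)>g+6$. This proves the claim.

Thus $F$ has $|g|$ disjoint edges avoiding $V(P_0)$. Their contributions to $\bal$ have the sign of $g$, and have absolute value $1$ for crossing edges and $2$ for the others. Since $g$ is even, some of them contribute exactly $g$ in total: take as many noncrossing edges as possible, up to $|g|/2$, and make up the rest with crossing edges. The number of crossing edges taken is even. Adding the chosen edges to $P_0$ gives a balanced system with a positive even number of crossing paths. It has at most $2\sigma+7\le10k$ pairs. By~\eqref{eq:frame} and Lemma~\ref{lem:several}, it extends over $V(H)$.
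\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The graph is 2-connected, and it is overfull by Lemma~\ref{lem:CFS}(b). If it has no separating 2-vertex, then it is Hamiltonian by Theorem~\ref{thm:overfull}. The converse was noted in Section 1.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:half}]
Let $G$ be a large non-Hamiltonian $\Delta$-critical graph with $n\le2\Delta+4$. By Theorem~\ref{thm:main} it has a separating 2-vertex $x$, with neighbors $a$ and $b$, say. Since $G$ is overfull, $n$ is odd and every vertex other than $x$ has degree $\Delta$. Divide $V(G)\setminus\{x,a,b\}$ into nonempty sets $X_1$ and $X_2$ with no edge between them, and let $m_i=e(X_i,\{a,b\})$. Then $m_1,m_2\ge1$ and $m_1+m_2\le2\Delta-2$.

The sizes of $X_1$ and $X_2$ have the same parity. If $|X_i|$ is odd, then an edge $\Delta$-coloring of $G[X_i]$ shows that $e(X_i)\le\Delta(|X_i|-1)/2$, and so $m_i\ge\Delta$. This cannot hold for both sets, so both sizes are even.

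Each vertex of $X_i$ has at least $\Delta+1-|X_i|$ neighbors in $\{a,b\}$, so $|X_i|\ge\Delta-1$. If $|X_i|=\Delta-1$, then $m_i=2\Delta-2$, which is impossible. If $|X_i|=\Delta$, then $m_i\ge\Delta$, which can hold for at most one $i$. As both sizes are even, $|X_1|+|X_2|\ge2\Delta+2$. Hence $n\ge2\Delta+5$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:sharp}]
Start with an edge $ab$. An \emph{ordinary block of weight $m$} is attached as follows. Take $K_{\Delta+1}$ if $\Delta$ is odd, and $K_{\Delta+2}$ minus a perfect matching if $\Delta$ is even. Delete a matching of size $m$, and join one end of each deleted edge to $a$ and the other to $b$. For even $\Delta$, a \emph{small block}, of weight $\Delta/2$, is a copy of $K_\Delta$ with half of its vertices joined to $a$ and the rest joined to $b$.

Attaching two or three blocks with positive weights summing to $\Delta-1$ gives a connected $\Delta$-regular graph $G_0$. Every block has even order at most $\Delta+2$, and induces a graph of minimum degree at least $\Delta-1$.

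We check that at least $\Delta$ edges leave every set $X$ of odd size. Suppose that $X$ divides a block, and that the smaller piece has $s$ vertices. Then at least $s(\Delta-s)\ge\Delta-1$ edges leave $X$. The number of such edges has the parity of $\Delta$, so it is at least $\Delta$. If $X$ divides no block, then it contains exactly one of $a$ and $b$, and exactly $\Delta$ edges leave it. Thus $G_0$ is Class 1 by Lemma~\ref{lem:CFS}(a), and each of its vertex-splittings is $\Delta$-critical by Lemma~\ref{lem:CFS}(c).

For the first example, use two ordinary blocks of weight $(\Delta-1)/2$ if $\Delta$ is odd. If $\Delta$ is even, use a small block and an ordinary block of weight $\Delta/2-1$. In both cases $|V(G_0)|=2\Delta+4$, and subdividing $ab$ creates a separating 2-vertex.

For the second example, use three ordinary blocks of nearly equal weights. Split a vertex of a block so that each new vertex receives at least two of its neighbors. The result has order at most $3\Delta+9$ and minimum degree at least $3$. Deleting $a$ and $b$ leaves three components, so it is not Hamiltonian.
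\end{proof}

\section{Proof of Lemmas~\ref{lem:one} to~\ref{lem:link}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:one}]
For each $u\in U\cap W$, add $2-d_P(u)$ edges of $H$ from $u$ to distinct unused vertices of the core in which the placement guarantees it $\Delta/100$ neighbors. We obtain a system $P'\supseteq P$ with at most $12k$ pairs and at most $24k$ vertices. It covers $U\cap W$, and all its paths end in cores. If $W=A\cup B$, the new edges run between $A$ and $B$, so $P'$ is balanced. It suffices to extend $P'$.

\medskip
\noindent{\bf Case 1: $W=V_i$.}
Let $C$ be the set of Lemma~\ref{lem:partition} with $C\setminus\{x\}=C_i$. We first show:
\begin{quote}
$(*)$ If $S\subseteq C$ and $|S|,|C\setminus S|\ge\tau n$, then the set $N$ of vertices of $C$ with at least $\nu n$ neighbors in $S$ satisfies $|N|\ge|S|+\nu n$.
\end{quote}
Suppose not. Then $|C\setminus N|\ge\tau n/2$. By the definition of $N$ we have $e(S,C\setminus N)\le\nu n^2$, and therefore
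\[
e(N,C\setminus S)\le\Delta|N|-e(S,N)\le\Delta|N|-(\Delta-h)|S|+\nu n^2\le3\nu n^2 .
\]
A walk in $G[C]$ of odd length from $S$ to $C\setminus N$ must take a step from $S$ to $C\setminus N$, or a step from $N$ to $C\setminus S$. Otherwise it would visit $S$ and $N$ alternately and end in $N$. So there are at most $4L\nu n^{L+1}=0.4\beta\tau^2n^{L+1}$ such walks of length $L$. But Lemma~\ref{lem:partition}(b) gives at least $0.5\beta\tau^2n^{L+1}$ of them. This proves $(*)$.

Orient each path of $P'$, and let $T=C\cap(V(P')\cup\{x\})$, so that $|T|\le25k$. Form a digraph $J$ whose vertices are the paths of $P'$ and the vertices of $C\setminus T$, the latter viewed as one-vertex paths. Draw an arc from one path to another if the last vertex of the first is adjacent in $H$ to the first vertex of the second. Let $m=|V(J)|$. The minimum semidegree of $J$ is at least $\Delta-26k\ge n/4$, and $n/4\le m\le|C|\le n$.

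Let $S\subseteq V(J)$ with $\tau_0m<|S|<(1-\tau_0)m$, and put $S'=S\cap(C\setminus T)$. Then
\[
|S'|\ge|S|-12k\ge\tau n\qquad\text{and}\qquad |C\setminus S'|\ge m-|S|\ge\tau n .
\]
By $(*)$, the number of vertices of $C\setminus T$ with at least $\nu n$ in-neighbors in $S$ is at least
\[
|S'|+\nu n-25k\ge|S|+\nu m/2 .
\]
So $J$ is a robust $(\nu/2,\tau_0)$-outexpander. By Lemma~\ref{lem:KOT} it has a directed Hamilton cycle, and this gives the required cycle on $V_i$.

\medskip
\noindent{\bf Case 2: $W=A\cup B$.}
By~\eqref{eq:size}, two vertices of $A_0$, or two vertices of $B_0$, have at least $2(\Delta-k)-1.51\Delta\ge\Delta/3$ common neighbors in the opposite core. So any two vertices of $A_0\cup B_0$ are joined in $H[A_0,B_0]$ by a path of length at most $3$ whose interior avoids any given set of $50k$ vertices. Use such paths to join the paths of $P'$ into one path $Q$. If the ends of $Q$ are on the same side, add one more edge of $H[A_0,B_0]$. Now $Q$ has at most $50k$ vertices, one end in $A_0$ and one end in $B_0$. Hence
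\[
2\sigma=\bal(Q)=\big(2|V(Q)\cap A|-1\big)-\big(2|V(Q)\cap B|-1\big).
\]
It follows that $A'=A\setminus V(Q)$ and $B'=B\setminus V(Q)$ have the same size $m$. Both lie in cores, so $m\le1.51\Delta$.

Every vertex of $A_0$ has at least $\Delta-51k\ge(m+3)/2$ neighbors in $B'$, and the same holds for $B_0$ and $A'$. By Hall's theorem, $H[A',B']$ has a perfect matching $M$. Form a digraph whose $m+1$ vertices are $Q$ and the edges of $M$. Draw an arc from one to another if the end of the first in $B$ is adjacent to the end of the second in $A$. Its minimum semidegree is at least $(m+1)/2$. Lemma~\ref{lem:GH} gives a directed Hamilton cycle, and hence the required cycle on $A\cup B$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:several}]
Let $P$ be the system and $Z$ its frame. We treat the parts one at a time, keeping a cycle $Z\supseteq P$ with three properties:
\begin{enumerate}[(i)]
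\item each pair of $Z\setminus P$ lies inside a part;
\item each untreated part contains a pair of $Z\setminus P$;
\item each treated part is covered by $Z$, and the pairs of $Z\setminus P$ inside it are edges of $H$.
\end{enumerate}

Let $W$ be untreated. An \emph{excursion} is a subpath of $Z$ of length at least $2$ with both ends in $W$ and no interior vertex in $W$. By (ii) and (iii), $Z$ has at least two vertices in $W$ and at least one outside, so an excursion exists. By (i), the first and last pairs of each excursion belong to $P$.

Let $P_W$ consist of the pairs of $P$ inside $W$, together with one pair joining the ends of each excursion. Shortcutting all excursions turns $Z$ into a cycle on $V(Z)\cap W$, possibly of length $2$. By (ii), $P_W$ arises from this cycle by deleting at least one pair. So $P_W$ is a system, and $|P_W|\le|P|$. Each vertex of $W$ has the same degree in $P_W$ as in $P$, so $P_W$ is balanced if $W=A\cup B$.

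By Lemma~\ref{lem:one}, $P_W$ extends over $W$. In the resulting cycle, replace the added pairs by their excursions. The new cycle satisfies (i)--(iii) with $W$ treated. When all parts have been treated, $P$ has been extended over $V(H)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:link}]
Either of the following configurations is a system of the required kind, and so is either one with $W$ and $W'$ interchanged:
\begin{enumerate}[(I)]
\item a crossing link and a crossing edge of $H$ disjoint from it;
\item two disjoint crossing edges of $H$, and a link inside $W$ that is not the pair formed by their ends in $W$.
\end{enumerate}
As $G$ is 2-connected, Menger's theorem gives two disjoint paths from $W$ to $W'$ with no interior vertex in $W\cup W'$. If one of them passes through $x$, we have (I). So assume that they are edges $ww'$ and $zz'$, with $w,z\in W$.

Suppose $d\ge3$. We may assume that $x$ has two neighbors in $W$. They give (II) unless they are $w$ and $z$. In that case let $c$ be a third neighbor of $x$. If $c\in W$, the link $wc$ gives (II). If $c\in W'$, we may assume that $c\ne z'$, and the link $wc$ with the edge $zz'$ gives (I).

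Suppose $d=2$. Since $x$ is not a separating 2-vertex, some crossing edge $yy'$ of $H$, with $y\in W$, avoids $N_G(x)$. If the link $N_G(x)$ is crossing, we have (I). Otherwise we may assume that $N_G(x)\subseteq W$. Then $ww'$ and $zz'$ give (II) unless $N_G(x)=\{w,z\}$. In that case $yy'$ is disjoint from $ww'$ or from $zz'$, and these two disjoint edges give (II), because $y\notin N_G(x)$.
\end{proof}

\end{document}
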